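\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pref}{\succcurlyeq}
\newcommand{\closure}{\mathsf{closure}}
\newcommand{\topc}{\mathrm{top}}
\newcommand{\preview}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} \emph{#2}\medskip}

\title{Monotone Proportional Voting with Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Single Transferable Vote (STV) gives proportional representation to solid coalitions, but it is not monotone: a winner can lose by being ranked higher. Whether proportionality forces this defect is a question going back to Woodall. We prove possibility and impossibility theorems for it, for every number of seats and at the exact Droop quota.

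For committees, we give a deterministic rule on weak orders that is monotone under every way of raising a candidate. It gives the full entitlement to each solid coalition whose members follow a common ordering of their candidates, where each member may introduce any ties. A coalition divided among $r$ orderings falls short by at most $r-1$ seats. On linear orders with $k$ seats and $2k+1$ voters, a second monotone rule gives every solid coalition its full entitlement.

For rankings, the answer is negative. No social welfare function, deterministic or randomized, satisfies Arrow's positive association while making two consecutive prefixes of its output proportional. Three candidates and eleven voters suffice. The committee question for arbitrary coalitions in arbitrary electorates remains open.
\end{abstract}

\section{Introduction}

The Single Transferable Vote (STV) fills $k$ seats from ranked ballots. Its claim to be proportional rests on a guarantee for \emph{solid coalitions}: if more than $\ell n/(k+1)$ of the $n$ voters place the same set of at least $\ell$ candidates above all others, then at least $\ell$ of those candidates win. \citet{DP24} showed that the guarantee survives when voters may give equal ranks. Their rule, Approval-STV, lets a voter support all of her current favorites at once, and elects a candidate whose supporters have more than a quota of unspent votes.

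The best-known defect of STV is that additional support can hurt a candidate. This is usually blamed on the order of eliminations, but with indifferences it can happen before anyone is eliminated. Suppose that eight voters fill two seats, so the quota is $8/3$. Each voter puts the following set first and ties the remaining candidates below it.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$v_1$ & $v_2$ & $v_3$ & $v_4,v_5$ & $v_6$ & $v_7,v_8$\\
$\{a\}$ & $\{a,b\}$ & $\{a,c\}$ & $\{b,d\}$ & $\{d\}$ & $\{c\}$\\
\bottomrule
\end{tabular}
\end{center}
Run Approval-STV, always selecting the alphabetically first eligible candidate. It elects $a$. However the cost is divided, this leaves $b$ and $c$ below the quota, and $d$ takes the second seat. Now let $v_1$ move $d$ to first place, strictly above $a$. Then $a$ is no longer eligible, and the winners are $b$ and $c$. Raising $d$ has cost $d$ the seat.

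Our remedy is to let $v_1$ keep paying for $a$, on the condition that $d$ is elected too. Whether a candidate can be paid for then depends on who else is elected, so we choose the whole set at once.

\medskip\noindent
\textbf{Prior discussion in the literature.}\:
Proportionality for solid coalitions (PSC) is due to \citet{Dummett84}. \citet{Woodall94,Woodall97} regarded it as the essential feature of STV, and posed the problem of keeping it while improving monotonicity. \citet{AL20} extended PSC to weak orders. They also defined candidate monotonicity for weak orders, along with several weakenings, and proposed the Expanding Approvals Rule as a more monotone alternative to STV. \citet{DP24} proved that Approval-STV satisfies generalized PSC. For a single seat, they proved \emph{indifference monotonicity} of Approval-IRV, which covers moving an untied winner into the indifference class just above it. We allow a winner to move any distance, including past other winners.

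Rankings whose every prefix satisfies PSC were constructed by \citet{ALPPR25}; see \citet{KPS26} for an extension to feasibility constraints. These works concern monotonicity in the number of seats. We ask how such a ranking can respond to a change in the ballots.

Our payments are an ordinal form of the price systems of \citet{PS20}. For approval ballots, a price system stays valid when a winner gains approvals, a kind of invariance studied by \citet{DongPeters26}. Our proof of proportionality counts spent and unspent budgets, as does the proof of \citet{DP24} for Approval-STV.

\medskip\noindent
\textbf{Our results.}\:
Call a linear order of a coalition's candidates a \emph{ticket}, as in a party's recommended ranking. A voter \emph{follows} the ticket if she never strictly reverses it. She may tie any of its candidates, and different voters may use different ties. Tickets are not part of the input, and the guarantee below holds for all of them simultaneously.

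\preview{thm:main}{For every $k$, there is an anonymous and monotone committee rule on weak orders under which a solid coalition whose members follow $r$ tickets receives its generalized PSC entitlement up to $r-1$ seats.}

For $r=1$ the guarantee is exact. The same rule satisfies generalized PSC on all dichotomous profiles and weak PSC on all profiles of linear orders. It also extends to $k$ seats the respect for cohesive majorities of \citet{DP24}.

Our second result covers all solid coalitions, however much their members disagree, in electorates where two voters make a quota.

\preview{thm:two}{For every $k$ and every number of candidates, there is a monotone committee rule for $2k+1$ voters with linear orders that satisfies PSC.}

Finally we turn to rules that output a ranking. The classical monotonicity condition here is the \emph{positive association} of \citet{Arrow63}: if $c$ is ranked above $x$, then $c$ stays above $x$ when voters raise $c$.

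\preview{thm:ranking}{Let $k\ge1$, and let there be at least $k+2$ candidates. No ranking rule, even a randomized one, satisfies positive association and has prefixes of lengths $k$ and $k+1$ that always satisfy PSC.}

These results do not settle Woodall's question in full. We do not know whether a deterministic monotone committee rule can satisfy PSC for all numbers of voters and seats.

\section{Preliminaries}

There are $n$ voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates, and $k$ seats, where $1\le k<m$. The \emph{Droop quota} is $q=n/(k+1)$.

\paragraph{Weak orders.}
A \emph{profile} $P$ gives each voter $i$ a complete and transitive relation $\pref_i$ on $C$, with strict part $\succ_i$. A candidate $x\in X$ is \emph{best in $X$} for $i$ if $x\pref_i y$ for all $y\in X$. We write $\topc_i$ for the set of candidates that are best in $C$ for $i$. A profile is \emph{dichotomous} if each voter has at most two indifference classes.

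\paragraph{Monotonicity.}
A \emph{committee rule} $f$ maps each profile to one set of exactly $k$ \emph{winners}. The other candidates are \emph{losers}. We say that $P'$ arises from $P$ by \emph{raising $c$} if each voter $i$ orders $C\setminus\{c\}$ in the same way in both profiles, and for all $x\ne c$,
\[
c\pref_i x\implies c\pref_i' x
\qquad\text{and}\qquad
c\succ_i x\implies c\succ_i' x.
\]
The rule is \emph{monotone} if $c\in f(P)$ implies $c\in f(P')$ for all such pairs. This implies both candidate monotonicity in the sense of \citet{AL20} and indifference monotonicity. It suffices to check changes to one ballot at a time.

\paragraph{Solid coalitions.}
A group $S\subseteq N$ \emph{supports} $T\subseteq C$ if $t\pref_i x$ for all $i\in S$, $t\in T$ and $x\notin T$. Let $\closure_S(T)$ be the set of candidates $x$ such that $x\pref_i t$ for some $i\in S$ and $t\in T$. For an integer $\ell\ge1$, the pair $(S,T)$ is \emph{entitled to $\ell$ seats} if $S$ supports $T$, $|S|>\ell q$, and $|T|\ge\ell$.

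\begin{definition}[\citealp{AL20}]
A committee $W$ of size $k$ satisfies \emph{generalized PSC} if $|W\cap\closure_S(T)|\ge\ell$ whenever $(S,T)$ is entitled to $\ell$ seats.
\end{definition}

On linear orders the closure is $T$ itself, and the condition is called \emph{PSC}. Its restriction to sets with $|T|=\ell$ is \emph{weak PSC}.

A \emph{ticket} on $T$ is a linear order of $T$. Voter $i$ \emph{follows} it if $t\pref_i t'$ whenever $t$ precedes $t'$ on the ticket. A group \emph{follows $r$ tickets} on $T$ if there are $r$ tickets such that each member follows at least one of them.

\section{Committees: A monotone rule for weak orders}

\subsection{The rule}

Every voter has a budget of $1$, and a seat costs
\[
Q=q+\frac1{k(k+1)}.
\]
Thus $(k+1)Q>n$. If $|S|>\ell q$ for a group $S$, then $\ell\le k$ and $(k+1)|S|\ge\ell n+1$. Hence
\begin{equation}\label{eq:price}
|S|>\ell q\implies |S|\ge\ell Q.
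\end{equation}

\begin{definition}
A set $A\subseteq C$ is \emph{affordable} if there are payments $p_i(a)\ge0$, for $i\in N$ and $a\in A$, such that
\begin{enumerate}
\item each voter pays at most $1$ in total;
\item each $a\in A$ receives exactly $Q$; and
\item if $p_i(a)>0$, then every candidate $x$ with $x\succ_i a$ belongs to $A$.
\end{enumerate}
\end{definition}

The empty set is affordable, and an affordable set has at most $k$ members. A subset of an affordable set need not be affordable. In the introductory example, after $d$ is raised, $\{a,d\}$ is affordable and $\{a\}$ is not.

There may be no affordable set of size $k$, so we need a way to fill the remaining seats. Fix an order $c_1,\dots,c_m$ of the candidates and put $D_j=\{c_1,\dots,c_j\}$, with $D_0=\emptyset$. Call a pair $(j,W)$ \emph{admissible} if $0\le j\le k$, $|W|=k$, and
\[
W=D_j\cup A\quad\text{for some affordable set }A.
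\]
We call such a set $A$ a \emph{witness}. It may overlap $D_j$. The pair $(k,D_k)$ is always admissible.

\begin{definition}
Order all pairs $(j,W)$ by increasing $j$, breaking ties by a fixed order on committees. The \emph{Affordable Set Rule} returns the committee of the first admissible pair.
\end{definition}

The rule therefore goes as short a distance down the fixed list as it can. It is anonymous, because affordability does not depend on the names of the voters.

\begin{theorem}\label{thm:main}
The Affordable Set Rule is monotone. If it returns $W$, if $(S,T)$ is entitled to $\ell$ seats, and if $S$ follows $r$ tickets on $T$, then
\[
|W\cap\closure_S(T)|\ge\ell-(r-1).
\]
\end{theorem}

We prove the two claims in turn.

\subsection{Monotonicity}

\begin{lemma}\label{lem:raise}
Let $P'$ arise from $P$ by raising $c$.
\begin{enumerate}
\item[(a)] If $c\in A$ and $A$ is affordable in $P$, then $A$ is affordable in $P'$.
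\item[(b)] If $c\notin A$ and $A$ is affordable in $P'$, then $A$ is affordable in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one ballot. In passing from $P$ to $P'$, the set of candidates strictly above $c$ can only shrink. For $a\ne c$, the set of candidates strictly above $a$ either stays the same or gains $c$. So in both parts, the given payments still satisfy condition~3 in the other profile.
\end{proof}

\begin{proof}[Proof of monotonicity in Theorem~\ref{thm:main}]
Let $P'$ arise from $P$ by raising $c$. Let $(j,W)$ and $(j',W')$ be the pairs chosen in $P$ and $P'$, with witnesses $A$ and $A'$. Suppose that $c\in W$ but $c\notin W'$.

Since $c\notin A'$, Lemma~\ref{lem:raise}(b) shows that $(j',W')$ is admissible in $P$. Hence $(j,W)$ comes strictly before $(j',W')$. In particular $j\le j'$, so $D_j\subseteq D_{j'}\subseteq W'$ and $c\notin D_j$. As $c\in W$, we get $c\in A$. By Lemma~\ref{lem:raise}(a), the pair $(j,W)$ is then admissible in $P'$, which contradicts the choice of $(j',W')$.
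\end{proof}

\subsection{Proportionality}

We prove a bound that applies to every group of voters, solid or not. Given the outcome $W$, let
\[
U(S)=\{w\in W:\text{some $i\in S$ has $w\pref_i z$ for all $z\in C\setminus W$}\}.
\]
These are the winners that some member of $S$ likes at least as much as every loser.

\begin{lemma}\label{lem:count}
Let $W$ be the outcome of the Affordable Set Rule, and let $|S|>\ell q$ for an integer $\ell\ge1$. Suppose that $Z\subseteq C\setminus W$ contains, for each $i\in S$, a candidate that is best in $C\setminus W$ for $i$. Then $|U(S)|\ge\ell+1-|Z|$.
\end{lemma}

\begin{proof}
Let $(j,W)$ be the chosen pair, and let $A$ be an inclusion-maximal witness for it.

We first show that $A\cup\{x\}$ is not affordable for any $x\notin A$. If $x\in W$, this follows from maximality. Suppose that $x\notin W$ and $B=A\cup\{x\}$ is affordable. Then $|D_0\cup B|\le k$ and $|D_j\cup B|=k+1$. Each increase of $h$ by one increases $|D_h\cup B|$ by at most one. So $|D_h\cup B|=k$ for some $h<j$, and $(h,D_h\cup B)$ is an earlier admissible pair, a contradiction.

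Fix payments for $A$, and let $b_i$ be the unspent budget of voter $i$. For $x\notin A$, let $N_x$ be the set of voters for whom $x$ is best in $C\setminus A$. These voters would be allowed to pay for $x$ in $A\cup\{x\}$, and the existing payments would remain valid. Therefore
\begin{equation}\label{eq:left}
\sum_{i\in N_x}b_i<Q\qquad\text{for all }x\notin A.
\end{equation}

Write $U=U(S)$. If $i\in S$ pays for $a\in A$, then she ranks no loser strictly above $a$, so $a\in U$. Thus $S$ has spent at most $|U\cap A|\,Q$.

Now take $i\in S$, and let $z\in Z$ be a best loser for her. If $z$ is best in $C\setminus A$ for $i$, then $i\in N_z$. Otherwise, let $x$ be best in $C\setminus A$ for $i$. Then $x\succ_i z$, so $x$ is a winner that she prefers to every loser. Hence $x\in U\setminus A$ and $i\in N_x$. The sets $N_x$ with $x\in Z\cup(U\setminus A)$ therefore cover $S$. Since $Z$ is nonempty, \eqref{eq:left} shows that $S$ has strictly less than $(|Z|+|U\setminus A|)\,Q$ left.

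Adding the spent and unspent amounts and using \eqref{eq:price}, we obtain
\[
\ell Q\le|S|<(|U|+|Z|)\,Q,
\]
so $|U|+|Z|\ge\ell+1$.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:main}]
If $T\subseteq W$, the guarantee follows from $|T|\ge\ell$. Otherwise, let $Z$ consist of the first loser on each of the $r$ tickets. A voter in $S$ weakly prefers the first loser on her ticket to every loser in $T$. Since she supports $T$, she also weakly prefers it to every loser outside $T$. So Lemma~\ref{lem:count} applies, and $|U(S)|\ge\ell+1-r$. Because $T$ contains a loser, $U(S)\subseteq W\cap\closure_S(T)$.
\end{proof}

The lemma also yields several familiar axioms.

\begin{corollary}\label{cor:axioms}
The outcome $W$ of the Affordable Set Rule has the following properties.
\begin{enumerate}
\item[(a)] If $|S|>\ell q$ and some loser belongs to $\topc_i$ for all $i\in S$, then $|W\cap\bigcup_{i\in S}\topc_i|\ge\ell$.
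\item[(b)] If more than $|T|\,q$ voters strictly prefer every member of a nonempty set $T$ to every other candidate, then $T\subseteq W$. In particular, $W$ satisfies weak PSC on linear orders.
\item[(c)] If the profile is dichotomous, then $W$ satisfies generalized PSC.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $Z$ consist of the common loser. Then $U(S)=W\cap\bigcup_{i\in S}\topc_i$.

(b) Let $S$ be the set of these voters, and suppose that $Z=T\setminus W$ is nonempty. Then $U(S)\subseteq W\cap T$. Lemma~\ref{lem:count} with $\ell=|T|$ gives $|W\cap T|+|T\setminus W|\ge|T|+1$, which is false.

(c) Let $(S,T)$ be entitled to $\ell$ seats. If $T\not\subseteq\topc_i$ for some $i\in S$, then $\closure_S(T)=C$, and we are done because $\ell\le k$. Otherwise every member of $S$ ties all of $T$. Then $S$ follows one ticket, and Theorem~\ref{thm:main} applies.
\end{proof}

Part (a) is the Droop version of the axiom PJR+ of \citet{BP23}, applied to the top indifference classes. For $k=1$ it is respect for cohesive majorities \citep{DP24}.

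\begin{remark}
The rule is not neutral, since it uses fixed orders. Affordability of a given set is a maximum flow problem, so the rule can be computed in polynomial time for fixed $k$. We do not claim a polynomial bound when $k$ is part of the input.
\end{remark}

\section{Committees: Coalitions without a common ticket}

In this section all ballots are linear orders, and the members of a coalition may order their candidates arbitrarily.

\subsection{Two voters per quota}

Let $n=2k+1$. Give each voter one token, and fix an order of the candidates. The \emph{Two-Token Rule} has two rounds, the first of which is a serial dictatorship with capacity two.
\begin{enumerate}
\item Voters $1,\dots,n$ in turn place their token on their favorite candidate among those holding fewer than two tokens. Every candidate with two tokens is elected. Let $H$ be the set of candidates with exactly one token.
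\item While $|H|\ge2$, let $x$ be the first member of $H$ in the fixed order. The owner of the token on $x$ moves it to her favorite candidate $y\in H\setminus\{x\}$. Elect $y$, and remove both $x$ and $y$ from $H$.
\end{enumerate}
The first round can be completed because $2m>n$. The size of $H$ is odd, so at the end one token remains in $H$ and the other $2k$ lie in pairs on the winners. The rule thus elects exactly $k$ candidates.

\begin{theorem}\label{thm:two}
For $n=2k+1$ voters with linear orders and any $m>k$, the Two-Token Rule satisfies PSC and is monotone.
\end{theorem}

\begin{proof}
\emph{PSC.} Let $(S,T)$ be entitled to $\ell$ seats. Then $\ell\le k$ and $|S|>2\ell-\ell/(k+1)$, so $|S|\ge2\ell$. If all of $T$ is elected in the first round, we are done. Otherwise some member of $T$ is available throughout that round, so every voter in $S$ places her token in $T$.

Call such a token \emph{lost} if it does not end on a winner in $T$. Then either it is moved out of $T$, or it is the token left in $H$ at the end. In both cases, at that moment its candidate is the only member of $H\cap T$. This can happen for at most one token: after such a move, $H\cap T$ is empty and stays empty. So at least $2\ell-1$ tokens end on winners in $T$, and there are at least $\ell$ such winners.

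\emph{Monotonicity.} Let $c$ win in $P$, and let $P'$ arise when voter $i$ raises $c$. Whenever $i$ chooses from a given set, her choice in $P'$ is either her choice in $P$ or $c$. Suppose first that her choice in the first round is unchanged. Then the two runs coincide, unless she moves her token to $c$ in the second round. Either way, $c$ wins.

Suppose instead that she places her token on $d\ne c$ in $P$ and on $c$ in $P'$. If $c$ receives two tokens in the first round of $P'$, it wins. So assume that it receives only hers. Let $L$ and $L'$ be the vectors of token counts in the two runs, and let $e_x$ denote the unit vector of candidate $x$. Just after her turn, $L(c)=0$ and
\begin{equation}\label{eq:loads}
L'=L+e_c-e_x
\end{equation}
with $x=d$.

Consider a later voter who acts while \eqref{eq:loads} holds for some $x\ne c$. She has the same ballot in both runs. She also has the same available candidates, except that $x$ is available only in $P'$ when $L(x)=2$. So either she makes the same choice in both runs, or she chooses some $y$ in $P$ and $x$ in $P'$. In the latter case $x$ now has two tokens in both runs, and \eqref{eq:loads} holds with $y$ in place of $x$.

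Since $c$ wins in $P$, some later voter places a token on $c$ in the first round of $P$. The first such voter does not do so in $P'$, by assumption. So she is a voter of the second kind with $y=c$. After her turn $L'=L$, and all further choices in the first round agree.

The two runs therefore begin the second round with the same winners and the same set $H$, which contains $c$. Apart from $c$, every candidate involved in a differing choice has two tokens in both runs. Hence each member of $H\setminus\{c\}$ holds the token of the same voter in both runs, and this voter is not $i$. In $P$, only such voters move before $c$ is elected. They make the same moves in $P'$, so $c$ is elected there too.
\end{proof}

\subsection{Allowing vacancies}

For arbitrary electorates, a simple argument gives every coalition its first seat, provided that seats may stay empty.

\begin{proposition}\label{prop:vacant}
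For all $n$, $m$ and $k$, there is a monotone map from profiles of linear orders to sets of at most $k$ candidates whose outcome meets every nonempty set supported by more than $q$ voters.
\end{proposition}

\begin{proof}
Call a nonempty set \emph{heavy} if more than $q$ voters support it. From each inclusion-minimal heavy set, elect the first member in a fixed order. The outcome meets every heavy set. The sets supported by one voter are nested, so distinct minimal heavy sets have disjoint groups of supporters. Hence there are at most $k$ of them.

Suppose that $c$ is the first member of a minimal heavy set $T$, and raise $c$. A set containing $c$ loses no supporters, and a set not containing $c$ gains none. So $T$ is still heavy, and it contains a minimal heavy set $T'$ of the new profile. If $c\notin T'$, then $T'$ was already heavy, contradicting the minimality of $T$. Thus $c\in T'\subseteq T$, and $c$ is the first member of $T'$.
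\end{proof}

\section{Rankings: An impossibility theorem}

A \emph{ranking rule} maps each profile, with any number of voters, to a linear order of $C$. A prefix of length $h$ satisfies PSC if it does so as a committee of size $h$, with quota $n/(h+1)$.

\begin{definition}[\citealp{Arrow63}]
A ranking rule satisfies \emph{positive association} if, whenever it ranks $c$ above $x$ in $P$ and $P'$ arises from $P$ by raising $c$, it ranks $c$ above $x$ in $P'$.
\end{definition}

For a randomized rule, we require that raising $c$ never reduces the probability that $c$ is ranked above $x$, and that PSC holds with probability one.

Each requirement can be met by itself. Ranking by plurality or Borda score, with fixed tie-breaking, satisfies positive association. The rules of \citet{ALPPR25} satisfy PSC for every prefix. The proof below uses only linear orders, so it also applies to rules on weak orders with generalized PSC.

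\begin{theorem}\label{thm:ranking}
Let $k\ge1$ and $m\ge k+2$. No ranking rule, deterministic or randomized, satisfies positive association and has prefixes of lengths $k$ and $k+1$ that satisfy PSC in every profile of linear orders.
\end{theorem}

\begin{proof}
Choose $T=\{t_0,\dots,t_k\}$ and a candidate $c\notin T$. All voters rank any further candidates last. Put $s=k(k+1)+1$, and let $P$ consist of
\begin{itemize}
\item for each $j\in\{0,\dots,k\}$, $s$ voters who rank $t_j$ first, then the rest of $T$, then $c$;
\item $s$ voters who rank $c$ first; and
\item for each $j\in\{0,\dots,k\}$, one further voter $v_j$ who ranks $c$ first and $t_j$ second.
\end{itemize}
There are $n=(k+2)s+k+1$ voters.

Fix $j$. Obtain $P^j$ from $P$ by letting every $v_h$ with $h\ne j$ exchange her first two candidates. In $P^j$, each of the $k+1$ candidates in $\{c\}\cup(T\setminus\{t_j\})$ is ranked first by $s+1$ voters, and $s+1>n/(k+2)$. By PSC, these candidates form the prefix of length $k+1$. So $c$ is ranked above $t_j$ in $P^j$. Since $P$ arises from $P^j$ by raising $c$, positive association implies that $c$ is ranked above $t_j$ in $P$. For a randomized rule, both statements hold with probability one.

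This applies to every $j$, so in $P$ the rule ranks $c$ above all of $T$.

On the other hand, $(k+1)s$ voters support $T$ in $P$, and
\[
(k+1)^2s-kn=s-k(k+1)=1.
\]
Hence $(k+1)s>k\cdot n/(k+1)$. By PSC, the prefix of length $k$ consists of members of $T$. They are all ranked above $c$, a contradiction.
\end{proof}

For $k=1$, the profile has three candidates and eleven voters. As a consequence of the theorem, the Solid Coalition Refinement rule and all the proportional reverse sequential rules of \citet{ALPPR25} fail positive association, however their ties are broken.

\section{Conclusion and Future Work}

Indifferences do not stand in the way of combining full monotonicity with exact proportionality for coalitions that follow a common ticket. With $2k+1$ voters and linear orders, monotonicity is compatible with all of PSC. For rankings, proportionality at the Droop quota is incompatible with positive association.

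The main open question is still whether a deterministic monotone committee rule can satisfy PSC in every electorate. Proposition~\ref{prop:vacant} points to one obstacle. Raising a candidate can destroy a small heavy set and leave two larger ones minimal, so that more seats are used. If vacancies are filled from a fixed list, the raised candidate may be the one who then loses a seat. The Affordable Set Rule avoids this because raising a candidate never makes a set without that candidate affordable.

For rankings, Theorem~\ref{thm:ranking} leaves room for the weaker requirement that raising a candidate never worsens its position, and it does not cover the Hare quota. Finally, it would be useful to obtain the guarantees of Theorem~\ref{thm:main} in polynomial time.

\begin{thebibliography}{99}

\bibitem[Arrow(1963)]{Arrow63}
K.~J. Arrow. \emph{Social Choice and Individual Values}. Wiley, 2nd edition, 1963.

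\bibitem[Aziz et~al.(2025)]{ALPPR25}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa. Committee monotonicity and proportional representation for ranked preferences. 2025. arXiv:2406.19689.

\bibitem[Aziz and Lee(2020)]{AL20}
H.~Aziz and B.~E. Lee. The expanding approvals rule: Improving proportional representation and monotonicity. \emph{Social Choice and Welfare}, 54:1--45, 2020.

\bibitem[Brill and Peters(2023)]{BP23}
M.~Brill and J.~Peters. Robust and verifiable proportionality axioms for multiwinner voting. In \emph{Proceedings of EC}, 2023. arXiv:2302.01989.

\bibitem[Delemazure and Peters(2024)]{DP24}
T.~Delemazure and D.~Peters. Generalizing instant runoff voting to allow indifferences. 2024. arXiv:2404.11407.

\bibitem[Dong and Peters(2026)]{DongPeters26}
C.~Dong and J.~Peters. An axiomatic analysis of proportionality notions in approval-based multiwinner voting. 2026. arXiv:2605.04612.

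\bibitem[Dummett(1984)]{Dummett84}
M.~Dummett. \emph{Voting Procedures}. Oxford University Press, 1984.

\bibitem[Kwacz et~al.(2026)]{KPS26}
G.~Kwacz, G.~Papasotiropoulos, and P.~Skowron. Proportionality in elections under feasibility constraints and ranked ballots: The Solid Coalition Refinement rule. 2026. arXiv:2611.10229.

\bibitem[Peters and Skowron(2020)]{PS20}
D.~Peters and P.~Skowron. Proportionality and the limits of welfarism. In \emph{Proceedings of EC}, 2020. arXiv:1911.11747.

\bibitem[Woodall(1994)]{Woodall94}
D.~R. Woodall. Properties of preferential election rules. \emph{Voting Matters}, 3:8--15, 1994.

\bibitem[Woodall(1997)]{Woodall97}
D.~R. Woodall. Monotonicity of single-seat preferential election rules. \emph{Discrete Applied Mathematics}, 77:81--98, 1997.

\end{thebibliography}
\end{document}
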